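\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{A short proof of the uniqueness of trapezoidal four-body central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Santoprete's theorem that four positive masses in a given cyclic order have at most one trapezoidal central configuration. Convexity of the Lagrangian in the mutual distances gives uniqueness once the parallel sides are chosen, and the law of cosines shows that the masses force this choice.
\end{abstract}

\section{Introduction}

Point masses form a \emph{central configuration} (c.c.) if the Newtonian acceleration of every body is the same negative multiple of its position relative to the center of mass. Such configurations generate the homographic motions of the $n$-body problem, and they govern the changes in the topology of its planar integral manifolds \cite{Smale}. Euler and Lagrange found all of them for three bodies, and Moulton \cite{Moulton} counted the collinear ones for every $n$. For four bodies their number is finite \cite{HM}.

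This note concerns convex configurations of four bodies. Any four masses have a convex c.c.\ in any prescribed cyclic order \cite{MB,Xia}, and the Sim\'o--Yoccoz conjecture asserts that they have only one. Early results assumed that some masses are equal \cite{Albouy,AFS,FLM}. Santoprete then proved uniqueness for all masses within two geometric families, the co-circular configurations \cite{Scirc} and the trapezoids \cite{Strap}. The trapezoidal family is also studied in \cite{S18,CCLP}. A recent preprint of Tomar \cite{Tomar} proves the whole conjecture. It establishes nondegeneracy by an eigenvalue estimate valid at every convex c.c., and then uses a covering argument to reduce to equal masses.

Our purpose is to give a short, self-contained proof of the main theorem of \cite{Strap}. By a \emph{trapezoid} we mean a strictly convex quadrilateral with at least one pair of parallel sides, so parallelograms are included. Cyclic orderings are read counterclockwise.

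\begin{theorem}\label{thm:main}
Fix four positive masses and a cyclic ordering of them. Up to translations, rotations and dilations, at most one central configuration with this ordering is a trapezoid.
\end{theorem}

The proof in \cite{Strap} relates a quadratic trapezoid constraint to the Cayley--Menger determinant and shows that the Hessian of the resulting Lagrangian is positive definite at each critical point. It then computes the Euler characteristic of the constraint set and counts the critical points by Morse theory. We keep the constraint and the Lagrangian of that paper. Our main observation is that, with the multipliers frozen at their values at a c.c., this Lagrangian is strictly convex on the \emph{whole} positive orthant. The c.c.\ is therefore the unique global minimizer of the constrained problem, by the standard sufficiency argument for Lagrange multipliers (see \cite[Chapter 5]{BV}). No determinant of Cayley--Menger type, topology or continuation in the masses is needed.

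A cyclic ordering does not specify which pair of opposite sides is parallel. The constraint in \cite{Strap} fixes one pair, so the two possibilities still have to be compared. We do this with an inequality between opposite masses. The inequality is known: it is a special case of a theorem of Albouy, Fu and Sun \cite{AFS}, and it also follows from \cite[Section 5]{S18}. We include a brief proof, modeled on the argument of \cite{AFS}, so that Theorem \ref{thm:main} depends on no outside result.

Section 2 fixes the notation, Section 3 derives the equations of a trapezoidal c.c., and Section 4 proves Theorem \ref{thm:main}.

\section{Central Configurations of the four-body problem}

Let the masses $m_1,\dots,m_4>0$ occupy distinct points $\bq_1,\dots,\bq_4\in\mathbb{R}^2$. Write $M=\sum_i m_i$ and $r_{ij}=\|\bq_i-\bq_j\|$, and let $\br=(r_{ij})_{i<j}\in(0,\infty)^6$ be the vector of mutual distances. The potential and the moment of inertia about the center of mass are
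\[
U(\br)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad
I(\br)=\frac{1}{2M}\sum_{i<j}m_im_jr_{ij}^2 .
\]
The configuration $\bq$ is central if $\nabla_{\bq}U+\lambda\nabla_{\bq}I=0$ for some $\lambda$. By homogeneity $\lambda=U/(2I)>0$, and a dilation by a factor $t$ multiplies $\lambda$ by $t^{-3}$. We may therefore rescale any c.c.\ so that $\lambda=M$, and we then call it \emph{normalized}. A normalized c.c.\ satisfies
\begin{equation}\label{eq:cc}
\sum_{j\ne i}w_{ij}(\bq_j-\bq_i)=0,\qquad i=1,\dots,4,
\end{equation}
where
\[
w_{ij}=m_im_j\,\varphi(r_{ij}),\qquad \varphi(r)=r^{-3}-1 .
\]
The function $\varphi$ is strictly decreasing and vanishes at $r=1$.

\section{Trapezoidal Configurations}

Call a trapezoid \emph{standard} if its vertices are numbered consecutively along the boundary, in either direction, and its sides $\bq_1\bq_2$ and $\bq_3\bq_4$ are parallel. These two sides are its \emph{bases}. For $\bx=(x_{ij})_{i<j}\in(0,\infty)^6$ set
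\[
F(\bx)=2x_{12}x_{34}+x_{14}^2+x_{23}^2-x_{13}^2-x_{24}^2 .
\]
In a standard trapezoid the vectors $\bq_2-\bq_1$ and $\bq_3-\bq_4$ point in the same direction. Expanding the squares gives
\[
r_{13}^2+r_{24}^2-r_{14}^2-r_{23}^2=2(\bq_2-\bq_1)\cdot(\bq_3-\bq_4)=2r_{12}r_{34},
\]
which is the classical relation $F(\br)=0$ (see \cite{Josefsson}).

The equations in the next lemma appear in \cite{S18,Strap}. Here we read them off directly from \eqref{eq:cc}.

\begin{lemma}\label{lem:eq}
If a normalized c.c.\ is a standard trapezoid, then there is a number $\sigma$ such that
\begin{equation}\label{eq:trap}
\begin{aligned}
w_{12}r_{12}&=\sigma r_{34}, &\qquad w_{14}&=w_{23}=\sigma,\\
w_{34}r_{34}&=\sigma r_{12}, & w_{13}&=w_{24}=-\sigma .
\end{aligned}
\end{equation}
The four sides are shorter than $1$, the two diagonals are longer than $1$, and
\begin{equation}\label{eq:sigma}
0<\sigma<\min(m_1m_3,\,m_2m_4).
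\end{equation}
\end{lemma}

\begin{proof}
For $i=1,2,3$, the components of \eqref{eq:cc} perpendicular to the bases give
\[
w_{13}+w_{14}=0,\qquad w_{23}+w_{24}=0,\qquad w_{13}+w_{23}=0 .
\]
With $\sigma=w_{14}$, this is the right column of \eqref{eq:trap}. The equations for $i=1$ and $i=3$ then become
\[
w_{12}(\bq_2-\bq_1)=\sigma(\bq_3-\bq_4),\qquad
w_{34}(\bq_3-\bq_4)=\sigma(\bq_2-\bq_1),
\]
and these give the left column.

If $\sigma\le0$, then by \eqref{eq:trap} every side is at least $1$ and every diagonal is at most $1$. This gives $F(\br)\ge2$, whereas $F(\br)=0$. Hence $\sigma>0$, and the claims about the lengths follow from \eqref{eq:trap}. Finally, $\sigma=m_1m_3(1-r_{13}^{-3})<m_1m_3$, and likewise $\sigma<m_2m_4$.
\end{proof}

\section{Uniqueness of Trapezoidal Configurations}

Proposition \ref{prop:min} gives uniqueness when the bases are prescribed. Proposition \ref{prop:mass}, which uses the elementary Lemma \ref{lem:ineq}, shows that the masses decide which sides are the bases. The theorem follows by combining the two.

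\begin{proposition}\label{prop:min}
If a normalized c.c.\ is a standard trapezoid, then its distance vector $\br$ is the unique global minimizer of $W=U+MI$ on the cone
\[
\mathcal{C}=\{\bx\in(0,\infty)^6: F(\bx)=0\}.
\]
\end{proposition}

\begin{proof}
Fix the number $\sigma$ given by Lemma \ref{lem:eq}, and consider $L=W+\frac{\sigma}{2}F$ on $(0,\infty)^6$. We have
\[
\frac{\partial L}{\partial x_{ij}}(\br)=-w_{ij}r_{ij}+\frac{\sigma}{2}\,\frac{\partial F}{\partial x_{ij}}(\br),
\]
so the six equations \eqref{eq:trap} say that $\nabla L(\br)=0$. Moreover $L=U+\frac12Q$, where
\begin{align*}
Q(\bx)={}&\bigl(m_1m_2\,x_{12}^2+2\sigma\,x_{12}x_{34}+m_3m_4\,x_{34}^2\bigr)\\
&+(m_1m_4+\sigma)\,x_{14}^2+(m_2m_3+\sigma)\,x_{23}^2\\
&+(m_1m_3-\sigma)\,x_{13}^2+(m_2m_4-\sigma)\,x_{24}^2 .
\end{align*}
By \eqref{eq:sigma} the last four coefficients are positive, and
\[
\sigma^2<(m_1m_3)(m_2m_4)=(m_1m_2)(m_3m_4).
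\]
Thus $Q$ is positive definite. Since $U$ is convex, $L$ is strictly convex on $(0,\infty)^6$, and its critical point $\br$ is its unique global minimizer. Now $\br\in\mathcal{C}$ and $L=W$ on $\mathcal{C}$, so
\[
W(\bx)=L(\bx)>L(\br)=W(\br)\qquad\text{for all }\bx\in\mathcal{C}\setminus\{\br\}.\qedhere
\]
\end{proof}

Although $L$ depends on the configuration through $\sigma$, neither $W$ nor $\mathcal{C}$ does. Two normalized standard trapezoidal c.c.'s of the same masses therefore have the same mutual distances. We turn to the choice of the bases.

\begin{lemma}\label{lem:ineq}
If $0<s<t<1$ and $k=\varphi(s)/\varphi(t)$, then $t^2-s^2<\dfrac{k-1}{k+1}$.
\end{lemma}

\begin{proof}
Put $u=s^{-2}-1$ and $v=t^{-2}-1$, so that $u>v>0$. In the factorization
\[
\varphi(r)=(r^{-2}-1)\Bigl(1+\frac{1}{r+r^2}\Bigr)
\]
the second factor is decreasing, so $k\ge u/v$. Hence
\[
\frac{k-1}{k+1}\ge\frac{u-v}{u+v}>\frac{u-v}{(1+u)(1+v)}=t^2-s^2.\qedhere
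\]
\end{proof}

\begin{proposition}\label{prop:mass}
In a trapezoidal c.c.\ whose bases have different lengths, each body on the longer base is heavier than the body diagonally opposite to it.
\end{proposition}

\begin{proof}
Normalize the configuration. Number it as a standard trapezoid with $r_{12}>r_{34}$, giving the label $1$ to the body in question. We must show that $m_1>m_3$. By \eqref{eq:trap},
\begin{equation}\label{eq:k}
k:=\frac{m_1r_{12}}{m_3r_{34}}
=\frac{\varphi(r_{23})}{\varphi(r_{12})}
=\frac{\varphi(r_{34})}{\varphi(r_{14})},
\end{equation}
and these four values of $\varphi$ are positive.

The diagonal $\bq_1\bq_3$ makes equal alternate angles with the two bases. The law of cosines in the triangles $\bq_1\bq_2\bq_3$ and $\bq_1\bq_3\bq_4$ therefore gives
\[
\frac{r_{13}^2+r_{12}^2-r_{23}^2}{r_{12}}=\frac{r_{13}^2+r_{34}^2-r_{14}^2}{r_{34}},
\]
that is,
\begin{equation}\label{eq:diag}
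(r_{12}-r_{34})\,r_{13}^2=r_{34}(r_{12}^2-r_{23}^2)+r_{12}(r_{14}^2-r_{34}^2).
\end{equation}
By \eqref{eq:k}, both differences of squares on the right have the sign of $k-1$. The left side is positive, so $r_{23}<r_{12}<1$ and $r_{34}<r_{14}<1$. By Lemma \ref{lem:ineq}, each of the two differences is less than $(k-1)/(k+1)$. Since $r_{13}>1$, equation \eqref{eq:diag} yields
\[
r_{12}-r_{34}<(r_{12}+r_{34})\,\frac{k-1}{k+1}.
\]
This simplifies to $r_{12}<k\,r_{34}$, which is $m_3<m_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bq$ and $\bq'$ be normalized trapezoidal c.c.'s of the same masses, both in the counterclockwise order $(1,2,3,4)$.

Suppose first that the same pair of opposite sides is parallel in both. After a cyclic shift of the labels both are standard, so they have the same mutual distances by Proposition \ref{prop:min}. They are thus congruent. As they have the same orientation, they differ by a rotation and a translation.

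Otherwise neither is a parallelogram, so each has bases of different lengths. Shift the labels cyclically so that $\bq_1\bq_2$ is the longer base of $\bq$. Proposition \ref{prop:mass} gives $m_1>m_3$ and $m_2>m_4$. The longer base of $\bq'$ is either $\bq_2'\bq_3'$ or $\bq_4'\bq_1'$. The same proposition gives $m_3>m_1$ in the first case and $m_4>m_2$ in the second. Both are contradictions.
\end{proof}

\begin{remark}
The proof also applies when $r_{ij}^{-3}$ is replaced by $r_{ij}^{-\beta}$ in the equations of motion, for any $\beta\ge2$. This includes point vortices with positive circulations ($\beta=2$). One takes $\varphi(r)=r^{-\beta}-1$ and replaces $1/r$ in $U$ by a primitive of $-r^{1-\beta}$, which is again convex. Lemma \ref{lem:ineq} only requires $\varphi(r)/(r^{-2}-1)$ to be nonincreasing on $(0,1)$, and this follows from the convexity of $z\mapsto z^{\beta/2}$.
\end{remark}

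\end{document}
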